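\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pclass}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Fast-Forwarding Computations with Compressible Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a deterministic Turing machine can be simulated in time polynomial
in the size of the smallest grammar for its sequence of transitions. This
sequence may be exponentially longer than the grammar, and the simulator is
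given neither the grammar nor its size. Thus a computation can be
fast-forwarded exponentially whenever the number of factors of length $\ell$ in
its run is linear in $\ell$. For every $\varepsilon>0$ the task becomes
$\PSPACE$-hard with $\ell^{1+\varepsilon}$ in place of $\ell$. The same method
computes normal forms under deterministic root rewriting in time polynomial in
the size of the smallest proof that may use lemmas.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

This paper is about the cost of predicting a deterministic computation that is
long but repetitive.

The \emph{run} of a Turing machine is the sequence of transitions it executes.
A standard measure for the repetitiveness of a word is the size of its smallest
\emph{straight-line program} (SLP for short), a context-free grammar that
generates this word only. Many questions about a word can be answered in time
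polynomial in the size of an SLP for it (see~\cite{Loh12} for a survey). In
particular one can check whether a given SLP describes the run of a given
machine.

\begin{example}\label{ex:counter}
Consider a machine that repeatedly increments a binary counter, returning to the
lowest digit each time. Let $c_j$ be the sequence of the $O(j)$ transitions of an
increment that clears $j-1$ ones. While counting from $0$ to $2^n-1$ the machine
executes the word $R_n$ given by
\[
  R_1=c_1, \qquad R_{j+1}=R_j\,c_{j+1}\,R_j .
\]
So its run has exponential length and an SLP of size $O(n^2)$.
\end{example}

Here the grammar is evident from the machine. In general it is not, and it may
vary with the input in an arbitrary way. If the runs of a machine have SLPs of
polynomial size, then guessing and checking the SLP places its language in
$\NP$. Can the guess be removed? Put differently, is the mere existence of a
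short description of a computation enough to carry it out quickly? We have not
found this question in a published list of open problems, but we know of no
earlier answer, even for a machine that just reads two compressed words side by
side.

We prove that the answer is yes. Consequently the grammar size of the run is an
invariant cost measure: bounding it by a polynomial yields exactly $\Pclass$. We
also show that the hypothesis is tight in two respects. It can be phrased as a
linear bound on the number of factors of each length, and no larger exponent
suffices unless $\Pclass=\PSPACE$. Further, it does not suffice that the states
and head movements alone are compressible.

The simulator treats the run as an unknown word and learns it from queries of
the form ``is this compressed word a prefix of the run?''. The main step is to
find, with polynomially many queries, the longest piece of the past that the
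machine is about to repeat.

\medskip
\emph{Related Work.}
Hashlife~\cite{Gos84} and macro machines~\cite{MB90} accelerate repetitive
computations by memoising blocks of a prescribed shape. They come with no
guarantee relative to the best grammar. Exponentially long orbits of integer
interval exchanges can be followed in polynomial time by geometric
means~\cite{AHT06,EN13,Epp23}. We recover this from a count of factors. Fici,
Prezza and Venturini~\cite{FPV21} learn compressible words from few substring
queries, but they handle the words uncompressed. On the negative side, the
convolution of two compressed words may need an exponentially larger
SLP~\cite{BCR08}, and compressed membership for deterministic pushdown
automata~\cite{Loh06} and compressed subsequence checking~\cite{Loh26} are
$\PSPACE$-complete. Our theorem makes these tasks polynomial on all instances
where the run of the obvious machine is compressible. With respect to rewriting,
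normal forms are computable in time polynomial in the number of
steps~\cite{DLM09,AM10}. For root rewriting we replace this number by a measure
that can be exponentially smaller. We use the relation between grammars and
Lempel--Ziv factorisations~\cite{Ryt03,CLL05}, and our test for compressed stack
operations is the usual one for Dyck languages~\cite{Loh06}.

\medskip
Section~\ref{s:prel} collects definitions and known algorithms.
Section~\ref{s:learn} contains the learning algorithm. The main results are
stated and proved in Section~\ref{s:main}. In Section~\ref{s:other} we treat
term rewriting and piecewise translations, and Section~\ref{s:concl} concludes.

\section{Preliminaries}\label{s:prel}

We write $|w|$ for the length of a word $w$, and $w[i..j]$ for its factor from
position $i$ to position $j$. A number $p\geq1$ is a \emph{period} of $w$ if any
two letters of $w$ at distance $p$ are equal. By the theorem of Fine and Wilf,
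if $p$ and $q$ are periods of $w$ and $p+q\leq|w|$, then $\gcd(p,q)$ is a period
of $w$. The \emph{convolution} $u\otimes v$ of two words of equal length is the
word of the pairs of their corresponding letters.

A \emph{program} is a sequence of rules, each defining a new nonterminal $X$, of
the forms
\[
  X\to a, \qquad X\to YZ, \qquad X\to Y[i..j].
\]
Here $a$ is a letter, $Y$ and $Z$ are earlier nonterminals, and $i,j$ are
written in binary. Each nonterminal denotes a word, with which we identify it.
The program denotes the word of its last nonterminal, and its \emph{size} is the
number of rules. An \emph{SLP} is a program without rules of the third form. We
assume that all nonterminals of an SLP are reachable from the last one, and we
let the empty program denote the empty word. By $g(w)$ we denote the least size
of an SLP for $w$. Note that $|w|\leq2^{g(w)}$ and $g(w)\leq2|w|$.

\begin{proposition}[see \cite{Loh12,Pla94,Lif07}]\label{p:tools}
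For words given by programs, the following can be done in deterministic
polynomial time:
\begin{enumerate}
\item compute an SLP for a word, and its length;
\item decide whether two words are equal;
\item find the first occurrence, if any, of one word in another;
\item compute the least period of a word;
\item run a given deterministic finite transducer on a word, obtaining its last
  state and an SLP for its output.
\end{enumerate}
\end{proposition}

Let $p_w(\ell)$ be the number of distinct factors of $w$ of length $\ell$, and
let $\delta(w):=\max_{\ell\geq1}p_w(\ell)/\ell$.

\begin{proposition}[\cite{CLL05,KNP23}]\label{p:delta}
For every nonempty word $w$ we have $\delta(w)\leq g(w)$ and
$g(w)=O(\delta(w)\log^2(2|w|))$.
\end{proposition}

In particular, the grammar size of every prefix of $w$ is polynomial in $g(w)$.

Our \emph{Turing machines} are deterministic and have any number of two-way
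infinite, one-dimensional tapes. A \emph{transition} consists of a state, the
symbols read, the next state, the symbols written, and a move (left, right or
stay) for each head. A machine halts when no transition applies. Initially each
tape holds a finite word, with the head on its first letter, and is blank
elsewhere. The \emph{run} $\rho$ is the sequence of transitions executed. We
write $\rho_T$ for its prefix of length $T$, or for all of $\rho$ if it is
shorter.

\section{Learning a Word from Its Prefixes}\label{s:learn}

A \emph{prefix oracle} for a word $W$ takes a program and tells whether the word
it denotes is a prefix of $W$. This section proves the following.

\begin{theorem}\label{t:learn}
Given an alphabet $\Sigma$, a number $T\geq2$ in binary, and a prefix oracle for
a word $W\in\Sigma^*$ with $|W|\leq T$, a deterministic algorithm computes a
program for $W$ in time polynomial in $|\Sigma|+g(W)+\log T$.
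\end{theorem}

The first lemma is well known~\cite{Ryt03,CLL05}.

\begin{lemma}\label{l:lz}
Every word $W$ has a factorisation $f_1\cdots f_z$ with $z\leq g(W)$ in which
each $f_i$ is a letter or a factor of $f_1\cdots f_{i-1}$.
\end{lemma}
\begin{proof}
Traverse the derivation tree of a smallest SLP from left to right, and cut off
everything below a nonterminal that has been met before. Every binary rule is
expanded at most once and some rule is not binary, so at most $g(W)$ leaves
remain. Each leaf is a letter, or a nonterminal whose first occurrence lies
entirely to its left.
\end{proof}

\begin{lemma}\label{l:period}
Let $p$ be the least period of a nonempty word $V$, and let $a$ be a letter such
that $p$ is not a period of $Va$. Then every period of $Va$ exceeds $|Va|/3$.
\end{lemma}
\begin{proof}
Suppose $q\leq(|V|+1)/3$ is a period of $Va$. Then $|V|\geq2$, and $q$ is a
period of $V$. So $p\leq q$ and $p+q\leq2(|V|+1)/3\leq|V|$. By the theorem of
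Fine and Wilf and the minimality of $p$, the number $p$ divides $q$. The letter
$a$ equals the letter $q$ positions earlier, which in turn equals the letter $p$
positions before $a$. Hence $p$ is a period of $Va$, a contradiction.
\end{proof}

The algorithm maintains a program for a prefix $U$ of $W$, initially empty.
Write $W=US$. For a word $v$ given by a program, let $\match(v)$ be the longest
common prefix of $v$ and $S$. It is found by binary search, querying the words
$U\,v[1..j]$. The letter of $S$ that follows a known prefix of $S$ is found by
trying all letters. If all of them fail, then all of $W$ is known and the
algorithm stops. Otherwise it extends $U$ in \emph{phases}.

\begin{definition}\label{d:phase}
A phase sets $V$ to the first letter of $S$, computes an SLP $G$ for $U$, and
proceeds as follows.
\begin{enumerate}
\item\label{st:break} Compute the least period $p$ of $V$ and the word
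  $V':=\match(V[1..p]^T)$. Replace $V$ by $V'a$, where $a$ is the letter that
  follows $V'$ in $S$. Set $\ell:=|V|$.
\item\label{st:search} The \emph{window} of a rule $X\to YZ$ of $G$ consists of
  the last $2\ell$ letters of $Y$ followed by the first $2\ell$ letters of $Z$,
  where a shorter word is taken entirely. For every window and every occurrence
  of $V$ in it, compute $\match(v)$ for the suffix $v$ of the window that starts
  at this occurrence. If there is any occurrence, replace $V$ by the longest
  result.
\item\label{st:loop} If $|V|\geq2\ell$, return to Step~\ref{st:break}. Otherwise
  replace $U$ by $UV$ and end the phase.
\end{enumerate}
\end{definition}

Throughout a phase, $V$ is a prefix of $S$ and never gets shorter.

\begin{lemma}\label{l:few}
In Step~\ref{st:search}, every window contains at most nine occurrences of $V$.
\end{lemma}
\begin{proof}
In Step~\ref{st:break} the word $V'$ has period $p$ and extends a word whose
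least period is $p$. So $p$ is its least period. As $|V'a|\leq T$ and $V'$ is
the longest match, $p$ is not a period of $V'a$. By Lemma~\ref{l:period} every
period of the new word $V$ exceeds $\ell/3$. The distance between two overlapping
occurrences of $V$ is a period of $V$, so any two occurrences are more than
$\ell/3$ apart. In a window the first and the last occurrence are at most
$3\ell$ apart.
\end{proof}

\begin{lemma}\label{l:progress}
Let $F$ be a prefix of $S$ that is a letter or a factor of $U$ at the start of a
phase. If the phase ends by appending $V$, then $|V|\geq|F|$.
\end{lemma}
\begin{proof}
Consider the last execution of Step~\ref{st:search}. If $|F|\leq\ell$ there is
nothing to show. Otherwise let $F'$ be the prefix of $F$ of length
$\min(|F|,2\ell)$. It is a factor of $U$ of length at least two. Take an
occurrence of $F'$, and the lowest node of the derivation tree of $G$ that covers
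it. This node has a rule $X\to YZ$, and the occurrence meets both $Y$ and $Z$.
Since $|F'|\leq2\ell$, it lies in the window of this rule. It begins with the
word that Step~\ref{st:search} looks for, so that step ends with
$|V|\geq|F'|$. The phase then ends, so $|V|<2\ell$. Hence $F'=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:learn}]
Take the factorisation of Lemma~\ref{l:lz}. At the start of a phase, let $i$ be
least such that $f_1\cdots f_i$ is not a prefix of $U$. The part of $f_i$ beyond
$U$ is a prefix of $S$, and it is a letter or a factor of $U$. By
Lemma~\ref{l:progress} the phase reaches the end of $f_i$. So there are at most
$g(W)$ phases. In a phase $|V|$ at least doubles between consecutive executions
of Step~\ref{st:break}, so there are $O(\log T)$ of them.

We keep all values of $U$ and $V$ in one program. Step~\ref{st:break} adds
$O(\log T)$ rules, most of them for the power. The word chosen in
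Step~\ref{st:search} is a factor of $U$, whose position can be read off $G$, and
so it costs one rule. The SLP $G$ and the programs for the queries are discarded
after use. Thus the program has size $O((g(W)+1)\log^2T)$ at all times. By
Lemma~\ref{l:few}, the occurrences in a window are listed by at most ten
searches for a first occurrence. So every step takes polynomial time by
Proposition~\ref{p:tools}.
\end{proof}

\section{Fast-Forwarding Turing Machines}\label{s:main}

We now state the main result. The machine is part of the input, and the initial
tape contents may be compressed.

\begin{theorem}[Upper bound]\label{t:upper}
Given a Turing machine, SLPs for its initial tape contents, and a number $T$ in
binary, a deterministic algorithm computes a program for $\rho_T$, together with
the state, the head positions and programs for the tape contents after $\rho_T$.
Its running time is polynomial in the length of the input and $g(\rho_T)$, and
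hence in the length of the input and $\delta(\rho_T)$.
\end{theorem}

The proof is given in Section~\ref{s:upper}. If the machine halts, then no bound
$T$ is needed. We try $T=2,4,8,\dots$ until a halting configuration is reached.
As $\log|\rho|\leq g(\rho)$, the total time is polynomial in the length of the
input and $g(\rho)$.

\begin{example}[Example~\ref{ex:counter} continued]
For the counter, $g(R_n)=O(n^2)$. So the algorithm finds the configuration after
$R_n$ in time polynomial in $n$. It does so from the transition table alone.
\end{example}

\begin{corollary}[Invariance]\label{c:cost}
Let $t(n)\geq n$. A language is decided by a Turing machine whose runs on inputs
of length $n$ have grammar size $t(n)^{O(1)}$ if and only if it is decidable in
deterministic time $t(n)^{O(1)}$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{t:upper}, and the other is $g(\rho)\leq2|\rho|$.
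\end{proof}

By the time hierarchy theorem, no machine for an $\EXP$-complete language has
runs of polynomial grammar size. Guessing and checking yields this only under
the assumption $\NP\neq\EXP$.

\begin{corollary}\label{c:conv}
From SLPs for words $u$ and $v$ of equal length, an SLP for $u\otimes v$ can be
computed in time polynomial in their sizes and $g(u\otimes v)$.
\end{corollary}
\begin{proof}
A word of pairs is a prefix of $u\otimes v$ if and only if its two projections
are prefixes of $u$ and $v$. This is decidable in polynomial time by
Proposition~\ref{p:tools}, so Theorem~\ref{t:learn} applies.
\end{proof}

Theorem~\ref{t:upper} gives polynomial time whenever $\log T$ is polynomial in
the input length $n$ and $p_\rho(\ell)\leq n^{O(1)}\,\ell$ for all $\ell$. The
next theorem, proved in Section~\ref{s:lower}, delimits this.

\begin{theorem}[Lower bounds]\label{t:lower}
In each of the following cases there is a fixed two-tape machine for which it is
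$\PSPACE$-hard to decide acceptance of tape contents given by SLPs of size $n$,
even on instances where $|\rho|\leq2^{O(n)}$ and the stated condition holds.
\begin{enumerate}
\item\label{lb:exp} For a fixed $\varepsilon>0$, we have
  $p_\rho(\ell)=O(n^2\ell^{1+\varepsilon})$ for all $\ell$.
\item\label{lb:blind} Deleting from each transition of $\rho$ the symbols read
  and written on the second tape leaves a word of grammar size $n^{O(1)}$.
\end{enumerate}
\end{theorem}

\subsection{Upper Bound}\label{s:upper}

We build a prefix oracle for $\rho_T$. We write a stack as a word with its top
on the right. A \emph{stack word} is a sequence of operations ``push $a$'' and
``pop $a$'', where the latter is applicable only if the top symbol is $a$.

\begin{lemma}\label{l:stack}
Given SLPs for a stack word and a stack, one can decide in polynomial time
whether the word is applicable to the stack, and if so compute a program for the
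resulting stack.
\end{lemma}
\begin{proof}
For each nonterminal $X$ we either find that it is applicable to no stack, or
compute words $P_X$ and $Q_X$ such that $X$ is applicable exactly to the stacks
$sP_X$, and turns $sP_X$ into $sQ_X$. This is clear for a single operation. Let
$X\to YZ$, where the words for $Y$ and $Z$ exist. If $Q_Y=qP_Z$ for some $q$,
set $P_X:=P_Y$ and $Q_X:=qQ_Z$. If $P_Z=qQ_Y$ for some $q$, set $P_X:=qP_Y$ and
$Q_X:=Q_Z$. In all other cases $X$ is applicable to no stack. Each nonterminal
needs one equality test and adds a bounded number of rules to a common program.
Finally we test whether the word $P_X$ of the last nonterminal is a suffix of the
given stack, and replace it by $Q_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Represent each tape by a left and a right stack. Initially the left stack holds
$T$ blanks. The right stack holds, from the top down, the initial word followed
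by $T$ blanks. The scanned symbol is the top of the left stack if the last move
of this head was to the left, and the top of the right stack otherwise. A
transition pops the symbol it reads from that stack. It pushes the symbol it
writes onto the left stack if the head moves to the right, and onto the right
stack otherwise. This simulates the tape faithfully for $T$ steps. For each
stack, a transducer with two states turns a word of transitions into the
corresponding stack word.

Since the machine is deterministic, a word $w$ of transitions is a prefix of
$\rho_T$ if and only if the following conditions hold.
\begin{itemize}
\item We have $|w|\leq T$.
\item The first transition starts in the initial state, and every other one
  starts in the state in which its predecessor ends.
\item Each stack word of $w$ is applicable to its initial stack.
\end{itemize}
By Proposition~\ref{p:tools} and Lemma~\ref{l:stack}, these conditions can be
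checked in polynomial time on a program for $w$. So Theorem~\ref{t:learn} yields
a program for $\rho_T$ within the claimed time. Its last transition gives the
state, and Lemma~\ref{l:stack} gives the stacks, from which we obtain the tape
contents and head positions. The bound in terms of $\delta$ follows from
Proposition~\ref{p:delta}.
\end{proof}

\subsection{Lower Bounds}\label{s:lower}

We use two known hardness results. The first combines Lohrey's representation of
leaf strings by convolutions~\cite{Loh11} with the characterisation of $\PSPACE$
by a regular leaf language~\cite{HLSVW93}.

\begin{proposition}\label{p:leaf}
There is a fixed deterministic finite automaton over $\{0,1\}^2$ for which it is
$\PSPACE$-hard to decide, given SLPs for words $u$ and $v$ of equal length,
whether it accepts $u\otimes v$.
\end{proposition}

\begin{proposition}[\cite{BFLW22}]\label{p:wreath}
It is $\PSPACE$-hard to decide whether a word over the generators of the wreath
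product $A_5\wr\Z$, given by an SLP, represents the identity.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For Case~\ref{lb:exp}, let $u$ and $v$ have length $N$ and SLPs of size at most
$m$. Put $L:=N^{\lceil1/\varepsilon\rceil}$, and insert $L-1$ copies of a new
symbol $\#$ after each letter of $u$ and of $v$. The padded words have SLPs of
some size $n\geq m$ with $n=O(m)$. The machine reads them side by side, and
simulates the automaton of Proposition~\ref{p:leaf} while ignoring the pairs
$(\#,\#)$. It halts at the end of the input, so its run has length $NL$.

Consider a factor of the run of length $\ell\leq NL$. It is determined by its
first state, by the offset of the first pair other than $(\#,\#)$ if there is
one, and by one factor of each of $u$ and $v$. There are at most
$\min(\ell,L)+1$ possibilities for the offset. The offset fixes the common length
of the two factors, which is at most $\lceil\ell/L\rceil$. By
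Proposition~\ref{p:delta},
\[
  p_\rho(\ell)=O\bigl(\min(\ell,L)\cdot m^2\lceil\ell/L\rceil^2\bigr).
\]
For $\ell\leq L$ this is $O(m^2\ell)$. For $L<\ell\leq NL$ it is
$O(m^2\ell^2/L)$, and $\ell/L\leq N\leq L^\varepsilon\leq\ell^\varepsilon$.

For Case~\ref{lb:blind}, let $w$ be a word of length $N$ over
$A_5\cup\{\tau,\tau^{-1}\}$, where $\tau$ generates $\Z$. We may assume that the
exponents of $\tau$ in $w$ sum to zero, as this is necessary for $w$ to be the
identity and can be tested in polynomial time. The first tape holds
\[
  w\;\tau^{-N}\;(?\,\tau)^{2N+1},
\]
and the machine reads it from left to right in a single working state. The cells
of the second tape hold elements of $A_5$, with the blank as the identity. A
letter from $A_5$ multiplies the scanned cell on the right by this letter. The
letters $\tau$ and $\tau^{-1}$ move the second head. On the letter $?$ the
machine rejects unless the scanned cell holds the identity. It accepts at the end
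of the input. So it accepts if and only if $w$ is the identity of $A_5\wr\Z$,
and Proposition~\ref{p:wreath} applies. After the deletion, the run is a
letter-by-letter image of a prefix of the first tape, followed by at most one
halting transition. This word has polynomial grammar size.
\end{proof}

\section{Other Machine Models}\label{s:other}

Theorem~\ref{t:learn} applies to every deterministic system whose compressed
runs can be checked. We give two further instances.

\subsection{Rewriting with Lemmas}

Let $\RS$ be a finite set of rules $l\to r$ between first-order terms, where all
variables of $r$ occur in $l$. We apply rules at the root only, and we call
$\RS$ \emph{deterministic} if no two left-hand sides have a common instance. The
usual abstract machines for first-order programs are of this kind. The
\emph{run} of a term is the sequence of rules applied to it.

Unlike a transition of a Turing machine, a rule can move or copy a subterm
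without reading it, as in Case~\ref{lb:blind} of Theorem~\ref{t:lower}. We
therefore measure a derivation by its smallest proof.

\begin{definition}
A \emph{proof} is a sequence of lines $l\Rightarrow r$. Each line is a rule of
$\RS$, or a substitution instance of an earlier line, or is obtained from earlier
lines $l\Rightarrow s$ and $s\Rightarrow r$. The \emph{size} of a proof is its
total number of symbols.
\end{definition}

\begin{example}
For the rules $a_0(x)\to x$ and $a_{i+1}(x)\to a_i(a_i(x))$ with $i<n$, the
derivation from $a_n(c)$ to $c$ has $2^{n+1}-1$ steps. With the lemmas
$a_i(x)\Rightarrow x$ it has a proof of size $O(n)$.
\end{example}

\begin{theorem}\label{t:lemmas}
Given a deterministic system $\RS$ and a reducible term $t$ that has a normal
form $s$, a deterministic algorithm computes $s$ in time polynomial in the size
of $\RS$ and the size of the smallest proof of $t\Rightarrow s$.
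\end{theorem}
\begin{proof}
If a nonempty word $w$ of rules is applicable to some term, then it has a
\emph{summary} $(l_w,r_w)$, unique up to renaming: $w$ is applicable exactly to
the terms $l_w\theta$, with result $r_w\theta$. The summary of $w_1\cdots w_m$ is
$(l_{w_1}\mu,r_{w_m}\mu)$, where the summaries of the $w_i$ are renamed apart and
$\mu$ is a most general unifier of the equations $r_{w_i}=l_{w_{i+1}}$. We store
terms as directed acyclic graphs with maximal sharing. Applying a most general
unifier to the terms of a unification problem does not increase their number of
distinct subterms, and takes polynomial time on this representation~\cite{PW78}.

Fix a proof of $t\Rightarrow s$ of size $B$. Assign to each line a word of rules
that leads from its left-hand side to its right-hand side: an instance inherits
the word of its premise, and the third kind of line concatenates the words of its
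two premises. This gives an SLP of size at most $B$ for the run of $t$. Every
line is an instance of the summary of its word, so this summary has at most $B$
symbols. Every nonempty factor of the run is a concatenation of at most $2B$
nonterminals of the SLP, at most two for each level of the derivation tree.
Hence its summary has at most $2B^2$ distinct subterms.

For a number $b$, define the following test on programs. Convert the program to
an SLP and compute the summaries of its nonterminals in order. Answer no if a
unification fails or a summary has more than $2b^2$ distinct subterms. Otherwise
answer yes if and only if $t$ is an instance of the left-hand side of the last
summary. The test takes polynomial time, and a positive answer is always
correct. If the program denotes a prefix of the run, then all nonterminals
denote factors of the run. So for $b\geq B$ the test is a prefix oracle.

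For $b=1,2,4,\dots$ we run the algorithm of Theorem~\ref{t:learn} with this test
and $T=2^b$. We abort it once it exceeds the time bound for words of grammar size
$b$. If it returns a program that passes the test, we apply its summary to $t$.
If the result is irreducible, then it is $s$, and we print it. This happens at
the latest for the first $b\geq B$. The terms $t$ and $s$ have size at most $B$,
so the total time is polynomial.
\end{proof}

\subsection{Piecewise Translations}

A \emph{piecewise translation} of $\Z^d$ consists of pairwise disjoint sets
$P_1,\dots,P_n$, each given by linear inequalities with integer coefficients,
and vectors $v_1,\dots,v_n\in\Z^d$. It maps $x\in P_i$ to $x+v_i$. All numbers
are written in binary. The \emph{itinerary} of a point is the sequence of indices
of the sets that its orbit visits.

\begin{theorem}\label{t:pw}
Given a piecewise translation, a point $x$ and a number $T$ in binary, the
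$T$-th iterate of $x$, if defined, can be computed in time polynomial in the
length of the input and $\delta(W)$, where $W$ is the itinerary of $x$ up to
time $T$.
\end{theorem}
\begin{proof}
For a word $w$ of indices let $v(w)$ be the sum of the corresponding vectors. Fix
an inequality $\alpha\cdot y\leq\beta$ of $P_i$. Let $m(w)$ be the maximum of
$\alpha\cdot v(w')$ over all $w'$ such that $w'i$ is a prefix of $w$, or
$-\infty$ if there is none. We have $v(YZ)=v(Y)+v(Z)$ and
\[
  m(YZ)=\max\bigl(m(Y),\ \alpha\cdot v(Y)+m(Z)\bigr),
\]
so both values are computable in polynomial time on an SLP. The word $w$ is a
prefix of $W$ if and only if $|w|\leq T$ and $\alpha\cdot x+m(w)\leq\beta$ for
all inequalities of all sets. By Theorem~\ref{t:learn} and
Proposition~\ref{p:delta} we obtain $W$, and the iterate is $x+v(W)$.
\end{proof}

For an exchange of $n$ intervals, the first $\ell$ letters of the itinerary
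change only at the at most $(n-1)\ell$ preimages of the points where two
intervals meet. So $\delta(W)\leq n$, and we recover the polynomial-time
iteration of integer interval exchanges~\cite{EN13,Epp23}.

\section{Conclusion}\label{s:concl}

We have shown that the size of the smallest grammar for the run of a
deterministic Turing machine bounds the cost of predicting its outcome, up to a
polynomial. In terms of factors, a linear bound makes prediction easy, while any
larger exponent leaves it $\PSPACE$-hard. The underlying learning algorithm needs
only a test for compressed prefixes of the run, and so it also applies to
deterministic root rewriting with lemmas and to piecewise translations. We have
not tried to optimise the polynomial. We also leave open whether
Theorem~\ref{t:lemmas} extends to orthogonal systems in which rules and lemmas
may be applied at arbitrary positions.

\end{document}
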